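\documentclass[preprint,prd,tightenlines,nofootinbib,eqsecnum,amsfonts,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dS}{\delta\,\Sigma}
\allowdisplaybreaks

\begin{document}

\title{Spin-orbit effects at the fifth post-Newtonian order in the\\ gravitational wave flux and orbital phasing of compact binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the complete spin-orbit coefficient at the fifth post-Newtonian (5PN) order in the energy flux radiated to infinity by a quasi-circular compact binary, and the corresponding coefficient in the orbital phase. The result holds for arbitrary masses and spin orientations. It lies one post-Newtonian order beyond the highest spin-orbit term previously known for comparable masses. We first show that only quadratic tails contribute at this order, and then evaluate them to next-to-next-to-leading order. We also derive the first spin-orbit logarithm of the flux, which appears at 4.5PN order. The non-logarithmic 4.5PN coefficient is not determined here, and it does not enter the 5PN coefficients. In the test-mass limit both new terms of the flux agree with Kerr black hole perturbation theory.
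\end{abstract}

\maketitle

\section{Introduction}

Boh\'e, Marsat and Blanchet \cite{BMB13} computed the spin-orbit terms in the energy flux of compact binaries up to the post-Newtonian order 3.5PN $\sim1/c^7$, the orders being counted for maximally spinning bodies. The 4PN term was added soon afterwards \cite{MBBB14}. In this paper we derive the spin-orbit term of order 5PN $\sim1/c^{10}$ in the flux and in the phase, together with the logarithmic part of the 4.5PN term.

The flux drives the frequency evolution of the binary, so its accuracy limits that of inspiral templates. The spin-orbit series converges slowly. For a rapidly spinning black hole with a neutron star companion, the 3.5PN and 4PN terms each contribute about ten cycles in the band of ground-based detectors \cite{BMB13,MBBB14}.

The spin-orbit flux was found at 1.5PN order in Ref.~\cite{K95}, at 2.5PN in Ref.~\cite{BBF06}, and at 3PN, where tails first appear, in Ref.~\cite{BBF11}. Effective field theory has since confirmed the results of Ref.~\cite{BMB13} and brought the terms quadratic in the spins to 4PN order \cite{CPY22}. The waveform modes are known to 3.5PN order for aligned spins \cite{HMK22}, and the non-spin flux to 4.5PN order \cite{BFHLT23}. To our knowledge 4PN is still the highest spin-orbit order available for arbitrary masses; see the recent summary in Ref.~\cite{MPSB26}. Higher orders are known for a test mass around a Kerr black hole \cite{F15} and for a spinning test body around a Schwarzschild black hole \cite{N19}. These two limits do not fix the dependence on the mass ratio.

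We use the multipolar post-Newtonian formalism \cite{Bliving} and borrow two ideas. The first is that instantaneous terms drop out of the circular-orbit flux at every other order in $1/c$. This was used in Ref.~\cite{MBBB14}, and it allowed Marchand, Blanchet and Faye \cite{MBF16} to find the non-spin 4.5PN coefficient before the 4PN one was known. The second is that the tail multiplies the flux in each harmonic by a universal factor \cite{P93,BS93}. That factor is built into effective-one-body waveforms \cite{DIN09}, from which Messina and Nagar \cite{MN17} recovered the 4PN spin-orbit term, and it has also been applied to tidal effects \cite{HFB20}. The mode amplitudes that we need are contained in Ref.~\cite{HMK22}; we rederive them from the moments of Ref.~\cite{BMB13} so that every step can be checked. What we add is the demonstration that no other interaction contributes at 5PN order, and the resulting coefficients.

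As in Ref.~\cite{BMB13}, the bodies are pole-dipole particles, we work at linear order in the spins, and horizon absorption is not included. We do not obtain the non-logarithmic 4.5PN coefficient, which requires source moments one order beyond those of Ref.~\cite{BMB13}. It is now the only spin-orbit term missing from the flux through 5PN order.

The paper is organized as follows. Section~\ref{II} recalls the formalism and isolates the terms that contribute at 5PN order. Section~\ref{III} applies it to spinning binaries, and the flux and phase are given in Sec.~\ref{IIIC}. The logarithms are derived in Appendix~\ref{appA}. Appendix~\ref{appB} contains the checks.

\section{Wave generation formalism}
\label{II}

\subsection{Radiative and canonical multipole moments}
\label{IIA}

In terms of the symmetric trace-free (STF) radiative moments $U_L$ and $V_L$, the flux is\footnote{Here $L=i_1\cdots i_\ell$ is a multi-index, angular brackets denote the STF projection, and a superscript $(n)$ denotes $n$ time derivatives.}
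\begin{equation}\label{flux}
\mathcal{F}=\sum_{\ell\geq2}\frac{G}{c^{2\ell+1}}\biggl[\frac{(\ell+1)(\ell+2)}{(\ell-1)\ell\,\ell!\,(2\ell+1)!!}U_L^{(1)}U_L^{(1)}+\frac{4\ell(\ell+2)}{c^2(\ell-1)(\ell+1)!\,(2\ell+1)!!}V_L^{(1)}V_L^{(1)}\biggr].
\end{equation}
The radiative moments are non-linear functionals of the canonical moments $M_L$ and $S_L$, which include the total mass $M$ and the total angular momentum $S_i$. We rely on two established properties of general post-Newtonian sources.

\textit{(i) Wave zone} \cite{BD92,B95}. Through quadratic order, and for every $\ell$,
\begin{align}\label{tail}
U_L(t)={}&M_L^{(\ell)}(t)+\frac{2GM}{c^3}\int_0^\infty\ud\tau\,M_L^{(\ell+2)}(t-\tau)\Bigl[\ln\Bigl(\frac{c\tau}{2b_0}\Bigr)+\kappa_\ell\Bigr]\nonumber\\
&+(\text{memory})+(\text{instantaneous})+\calO(G^2),
\end{align}
and similarly for $V_L$. The $\kappa_\ell$ are rational numbers and $b_0$ is an arbitrary length. The memory terms are time antiderivatives of instantaneous products, so they are instantaneous in $U_L^{(1)}$. The tail is therefore the only hereditary quadratic term in the flux.

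\textit{(ii) Near zone} \cite{BD88,Bliving,MBF16}. The equations of motion and the canonical moments, expressed in terms of the matter variables, have three parts. The conservative instantaneous part is even in $1/c$. The instantaneous radiation-reaction part is odd and starts at relative order $1/c^5$. The tail part starts at $1/c^8$, and its first odd term is of order $1/c^{11}$. Below order $1/c^8$, the conservative parts of $M_L$ and $S_L$ coincide with those of the source moments $I_L$ and $J_L$.

\subsection{Interactions contributing at 5PN order}
\label{IIB}

We follow the conventions of Ref.~\cite{BMB13}. The masses define $m=m_1+m_2$, $\nu=m_1m_2/m^2$ and $\delta=(m_1-m_2)/m$, so that $\delta^2=1-4\nu$. The relative position is $r\,\mathbf{n}$, the relative velocity is $\mathbf{v}=\dot r\,\mathbf{n}+r\omega\bm{\lambda}$, and $\bm{\ell}=\mathbf{n}\times\bm{\lambda}$. The spins $\mathbf{S}_1$ and $\mathbf{S}_2$ have conserved magnitude and equal $c$ times the physical angular momenta $\mathbf{s}_1$ and $\mathbf{s}_2$.

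A quasi-circular motion is fixed by $\omega$, the triad and the spins at one instant. The flux, including its hereditary terms, is a true scalar function of these data. Reflection through the orbital plane reverses the in-plane components of the spins and leaves the other data unchanged. At linear order the flux can thus depend only on the components along $\bm{\ell}$, as noted in Refs.~\cite{BBF11,BMB13}. It suffices to compute it for aligned spins.

In this subsection we count powers of $1/c$ at fixed $\mathbf{s}_{1,2}$, so that (i) and (ii) apply as stated. A term has order $p$ if it is smaller than the quadrupole formula by $1/c^p$. The 5PN spin-orbit term is the term linear in the spins with $p=9$. In this counting the spins enter the current moments at leading order, and the mass moments at relative order $1/c^2$ or higher \cite{BMB13}.

Consider first the instantaneous terms. After eliminating the accelerations, they are products of the Newtonian flux by
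\begin{equation}\label{monomial}
\frac{1}{c^p}\Bigl(\frac{Gm}{r}\Bigr)^a(v^2)^b\,\dot r^{\,j}\biggl[\frac{\mathbf{n}\cdot(\mathbf{s}_{1,2}\times\mathbf{v})}{m\,r}\biggr]^\epsilon,\qquad\epsilon=0,1,
\end{equation}
with coefficients depending on the mass ratio and possibly on $\ln r$. Dimensional analysis gives $p=2a+2b+j+2\epsilon$, so $j$ has the parity of $p$. On a quasi-circular orbit $\dot r$ contains the powers $1/c^5$ and $1/c^7$, and then the tail at $1/c^8$. There are three cases.
\begin{itemize}
\item Terms with $j\geq2$ have total order at least 10.
\item Terms with $j=1$ have odd $p\geq3$. Their total order is either even or at least $3+8=11$.
\item Terms with $j=0$ have even order. They remain even when $r$ is expressed in terms of $\omega$, because the same argument applies to the radial equation of motion and $\ddot r=\calO(1/c^{10})$.
\end{itemize}
Hence no instantaneous term has total order 9.

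The reduction to the center-of-mass frame also introduces time integrals that describe the recoil \cite{BFT24}. Their integrands are vectors rotating at the frequency $\omega$. In the frame where the binary does not drift, an antiderivative acts on such a vector as $-(r^2/v^2)\,\ud/\ud t$, up to corrections proportional to $\dot r$. These terms therefore have the form \eqref{monomial}, with $b$ possibly negative, and the same conclusion holds.

The near-zone tails have order at least 8. To produce an odd total order they need a further odd factor, which costs at least $1/c^3$. They do not contribute at order 9 either.

There remain the hereditary terms of the wave zone. Assign the weight $w=\ell$ to $M_L$ and $w=\ell+1$ to $S_L$. By dimensional analysis, a term of Eq.~\eqref{flux} containing $n+2$ canonical moments carries the explicit order
\begin{equation}\label{p0}
p_0=3n+\sum w-4.
\end{equation}
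The sum of the weights is even, because the flux is invariant under spatial inversion. It is at least 4, because each radiative moment contains a time-varying moment. Thus $p_0\geq3n$, and $p_0$ has the parity of $n$.
\begin{itemize}
\item For $n\geq3$, the only terms with $p_0\leq9$ are of the type $M^3\times M_{ij}\times M_{ij}$, and they have $p_0=9$. They contain only mass moments, so their spin part has order at least 11.
\item For $n=2$, $p_0$ is even and at least 6. An odd order requires radiation reaction, and is at least 11.
\item For $n=1$ we have the tails \eqref{tail}, with $p_0$ odd and at least 3. Corrections of first order in the radiation reaction, including the drift of $\omega$ and of the binding energy, give even orders. The next non-conservative corrections give orders at least 11.
\end{itemize}
We conclude that \emph{the 5PN spin-orbit flux comes entirely from the interference between the first two terms of Eq.~\eqref{tail}, and of its analogue for $V_L$, evaluated with the conservative source moments on an exactly circular orbit.}

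\section{Application to spinning binaries}
\label{III}

\subsection{Circular orbits and the tail factor}
\label{IIIA}

From now on we set $G=c=m=1$ and define
\begin{equation}
x=\omega^{2/3},\qquad\gamma=\frac1r,\qquad S=\bm{\ell}\cdot(\mathbf{S}_1+\mathbf{S}_2),\qquad\Sigma=\bm{\ell}\cdot\Bigl(\frac{\mathbf{S}_2}{m_2}-\frac{\mathbf{S}_1}{m_1}\Bigr).
\end{equation}
In each series below, the non-spin and spin-orbit parts are truncated separately at the order required. The conservative dynamics gives \cite{BMFB13}
\begin{align}
\frac{\gamma}{x}={}&1+\bigl(1-\tfrac13\nu\bigr)x+\bigl(1-\tfrac{65}{12}\nu\bigr)x^2+x^{3/2}\bigl[\tfrac53S+\dS\bigr]+x^{5/2}\bigl[\bigl(\tfrac{10}{3}+\tfrac89\nu\bigr)S+2\dS\bigr],\label{kepler}\\
E={}&-\frac{\nu x}{2}\Bigl\{1-\bigl(\tfrac34+\tfrac1{12}\nu\bigr)x+\bigl(-\tfrac{27}{8}+\tfrac{19}{8}\nu-\tfrac1{24}\nu^2\bigr)x^2\nonumber\\
&\qquad+x^{3/2}\bigl[\tfrac{14}{3}S+2\dS\bigr]+x^{5/2}\bigl[\bigl(11-\tfrac{61}{9}\nu\bigr)S+\bigl(3-\tfrac{10}{3}\nu\bigr)\dS\bigr]\nonumber\\
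&\qquad+x^{7/2}\bigl[\bigl(\tfrac{135}{4}-\tfrac{367}{4}\nu+\tfrac{29}{12}\nu^2\bigr)S+\bigl(\tfrac{27}{4}-39\nu+\tfrac54\nu^2\bigr)\dS\bigr]\Bigr\}.\label{energy}
\end{align}
The mass in the tail integral is $M=1+E$, and so it depends on the spins.

Let $\frac{32}{5}\nu^2x^5\eta$ be the flux obtained from the linear terms $U_L=I_L^{(\ell)}$ and $V_L=J_L^{(\ell)}$ alone. Its spin part is the main result of Ref.~\cite{BMB13}. Together with the non-spin part \cite{Bliving} it reads
\begin{align}\label{eta}
\eta={}&1-\bigl(\tfrac{1247}{336}+\tfrac{35}{12}\nu\bigr)x+\bigl(-\tfrac{44711}{9072}+\tfrac{9271}{504}\nu+\tfrac{65}{18}\nu^2\bigr)x^2\nonumber\\
&-x^{3/2}\bigl[4S+\tfrac54\dS\bigr]+x^{5/2}\bigl[\bigl(-\tfrac92+\tfrac{272}{9}\nu\bigr)S+\bigl(-\tfrac{13}{16}+\tfrac{43}{4}\nu\bigr)\dS\bigr]\nonumber\\
&+x^{7/2}\bigl[\bigl(\tfrac{476645}{6804}+\tfrac{6172}{189}\nu-\tfrac{2810}{27}\nu^2\bigr)S+\bigl(\tfrac{9535}{336}+\tfrac{1849}{126}\nu-\tfrac{1501}{36}\nu^2\bigr)\dS\bigr].
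\end{align}

For aligned spins the moments rotate rigidly about $\bm{\ell}$. They split into harmonics of azimuthal number $\pm\mu$ and frequency $\Omega=\mu\omega$, which are orthogonal under the contractions in Eq.~\eqref{flux}. Hence $\eta=\sum\eta_{\ell\mu}$ with $1\leq\mu\leq\ell$. The mass moments give the terms with $\ell+\mu$ even, and the current moments those with $\ell+\mu$ odd.

The tail integral of one harmonic follows from
\begin{equation}\label{integral}
-\ui\Omega\int_0^\infty\ud\tau\,e^{\ui\Omega\tau}\ln\frac{\tau}{2b_0}=-\Lambda_b,\qquad\Lambda_b=\ln(2\Omega b_0)+\gamma_\mathrm{E}-\frac{\ui\pi}{2},
\end{equation}
where $\gamma_\mathrm{E}$ is Euler's constant. The integral is damped at large $\tau$, a prescription that reproduces the integral over the actual inspiral up to radiation-reaction corrections \cite{BS93}. Equation~\eqref{tail} then multiplies the harmonic $e^{-\ui\Omega t}$ by $1+2\ui M\Omega(\Lambda_b-\kappa_\ell)$. To first order in $M$, the squared modulus of this factor is $1+2\pi M\Omega$. The tail flux is therefore $\frac{32}{5}\nu^2x^5\pi\theta$, with
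\begin{equation}\label{theta}
\theta=2x^{3/2}(1+E)\,K,\qquad K=\sum_{\ell,\mu}\mu\,\eta_{\ell\mu}.
\end{equation}

We need the spin part of $K$ to order $x^{7/2}$ and its non-spin part to order $x$. Moments with $\ell\geq5$ contribute spin terms only from $x^{9/2}$ on. Writing $\mu=2+(\mu-2)$ gives
\begin{equation}\label{Kdef}
K=2\eta+\Delta,\qquad\Delta=-\eta_{21}+\eta_{33}-\eta_{31}+2\eta_{44}+\eta_{43}-\eta_{41}.
\end{equation}
The mass quadrupole and the current octupole enter only through the known function $\eta$.

\subsection{Multipole moments for circular orbits}
\label{IIIB}

We take the spin parts of the center-of-mass moments from Ref.~\cite{BMB13} and the non-spin parts from Refs.~\cite{ABIQ08,Bliving}. With $\mathbf{v}=v\bm{\lambda}$, $v=r\omega$ and $\mathbf{S}=S\bm{\ell}$, we have
\begin{equation}
\mathbf{S}\times\mathbf{v}=-Sv\,\mathbf{n},\qquad\mathbf{n}\times\mathbf{S}=-S\bm{\lambda},\qquad\mathbf{n}\cdot(\mathbf{S}\times\mathbf{v})=-Sv,
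\end{equation}
and likewise for $\bm{\Sigma}=\Sigma\bm{\ell}$. Because Eq.~\eqref{kepler} depends on the spins, we keep $v^2$ and $\gamma$ distinct, except in the highest-order terms where both equal $x$. The moments become
\begin{subequations}\label{moments}
\begin{align}
J_{ij}={}&-\nu r\,\ell^{\langle i}n^{j\rangle}\bigl[\delta\,rv\,(1+b_vv^2+b_\gamma\gamma+b_4x^2)+\tfrac32\Sigma-c_vv^2-c_\gamma\gamma-c_4x^2\bigr],\\
I_{ijk}={}&-\nu r^2\Bigl\{n^{\langle ijk\rangle}\bigl[\delta\,r\,(1+a_vv^2+a_\gamma\gamma)+v(A_0+A_1x)\bigr]\nonumber\\
&\qquad\quad+n^{\langle i}\lambda^{jk\rangle}\bigl[\delta\,r\,(1-2\nu)v^2+v(B_0+B_1x)\bigr]\Bigr\},\\
I_{ijkl}={}&\nu r^3\Bigl\{n^{\langle ijkl\rangle}\bigl[(1-3\nu)\bigl(r+\tfrac{32}{5}vS\bigr)+\bigl(\tfrac{32}{5}-\tfrac{84}{5}\nu\bigr)v\,\dS\bigr]\nonumber\\
&\qquad\quad+\tfrac{24}{5}v\,n^{\langle ij}\lambda^{kl\rangle}\bigl[(1-3\nu)S+(1-2\nu)\dS\bigr]\Bigr\},\\
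J_{ijkl}={}&-\nu r^3\ell^{\langle i}n^{jkl\rangle}\bigl[\delta\,(1-2\nu)rv+\tfrac52\delta\,S+\tfrac52(1-3\nu)\Sigma\bigr].
\end{align}
\end{subequations}
The non-spin coefficients are\footnote{Without spins, $v^2=\gamma+(\nu-3)\gamma^2$, and the parenthesis in $J_{ij}$ takes its usual circular form $1+(\frac{67}{28}-\frac27\nu)\gamma+(\frac{13}{9}-\frac{4651}{252}\nu-\frac{1}{168}\nu^2)\gamma^2$.}
\begin{gather}
b_v=\tfrac{13}{28}-\tfrac{17}{7}\nu,\qquad b_\gamma=\tfrac{27}{14}+\tfrac{15}{7}\nu,\qquad b_4=\tfrac{715}{252}-\tfrac{1651}{63}\nu+\tfrac{407}{168}\nu^2,\nonumber\\
a_v=\tfrac56-\tfrac{19}{6}\nu,\qquad a_\gamma=-\tfrac56+\tfrac{13}{6}\nu,
\end{gather}
and the spin coefficients are
\begin{align}
c_v&=-\tfrac27\delta\,S+\bigl(-\tfrac{29}{28}+\tfrac{143}{28}\nu\bigr)\Sigma,\qquad c_\gamma=\tfrac{10}{7}\delta\,S+\bigl(\tfrac{61}{28}-\tfrac{71}{28}\nu\bigr)\Sigma,\nonumber\\
c_4&=\bigl(\tfrac{10}{63}-\tfrac{131}{63}\nu\bigr)\delta\,S+\bigl(-\tfrac{1121}{252}+\tfrac{8377}{252}\nu-\tfrac{241}{36}\nu^2\bigr)\Sigma,\nonumber\\
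A_0&=\tfrac92\delta\,S+\bigl(\tfrac92-\tfrac{33}{2}\nu\bigr)\Sigma,\qquad B_0=3\delta\,S+(3-9\nu)\Sigma,\nonumber\\
A_1&=\bigl(\tfrac{83}{15}+\tfrac{103}{30}\nu\bigr)\delta\,S+\bigl(\tfrac{73}{15}-\tfrac{64}{3}\nu+\tfrac{65}{6}\nu^2\bigr)\Sigma,\nonumber\\
B_1&=\bigl(\tfrac{317}{30}+\tfrac{13}{15}\nu\bigr)\delta\,S+\bigl(\tfrac{137}{30}-\tfrac{131}{6}\nu+\tfrac{95}{6}\nu^2\bigr)\Sigma.
\end{align}

To separate the harmonics we expand $\mathbf{n}$ and $\bm{\lambda}$ on the vectors $\mathbf{n}\pm\ui\bm{\lambda}\propto e^{\mp\ui\omega t}$. The harmonic $\mu$ of $n^{\langle i}\lambda^{jk\rangle}$ is $z_\mu$ times that of $n^{\langle ijk\rangle}$, with $z_3=-1$ and $z_1=1/3$. The harmonic $\mu=4$ of $n^{\langle ij}\lambda^{kl\rangle}$ is minus that of $n^{\langle ijkl\rangle}$.

Let $H_{\ell\mu}$ be the amplitude of a harmonic, up to an overall sign, relative to the same harmonic of $\nu x^{-\ell}n^{\langle L\rangle}$ for mass moments and of $\nu x^{1/2-\ell}\ell^{\langle i_\ell}n^{L-1\rangle}$ for current moments. Equation~\eqref{flux} gives $\eta_{\ell\mu}=N_{\ell\mu}H_{\ell\mu}^2$, with the standard Newtonian weights
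\begin{gather}
N_{22}=1,\quad N_{21}=\tfrac{1}{36}x,\quad N_{33}=\tfrac{1215}{896}x,\quad N_{32}=\tfrac{5}{63}x^2,\quad N_{31}=\tfrac{1}{8064}x,\nonumber\\
N_{44}=\tfrac{1280}{567}x^2,\quad N_{43}=\tfrac{729}{4480}x^3,\quad N_{42}=\tfrac{5}{3969}x^2,\quad N_{41}=\tfrac{1}{282240}x^3.\label{weights}
\end{gather}
Put $\rho=x/\gamma$, so that $r=\rho/x$ and $v=\rho\,x^{1/2}$. From Eqs.~\eqref{moments} we read
\begin{subequations}
\begin{align}
H_{21}={}&\delta\bigl[\rho^3+x(b_v\rho^5+b_\gamma\rho^2)+b_4x^2\bigr]+x^{1/2}\bigl[\tfrac32\Sigma\rho-x(c_v\rho^3+c_\gamma)-c_4x^2\bigr],\\
H_{3\mu}={}&\delta\bigl[\rho^3+x\bigl(a_v+z_\mu(1-2\nu)\bigr)\rho^5+x\,a_\gamma\rho^2\bigr]\nonumber\\
&+x^{3/2}\bigl[\rho^3(A_0+z_\mu B_0)+x(A_1+z_\mu B_1)\bigr]\qquad(\mu=1,3),\\
H_{44}={}&(1-3\nu)\rho^4+x^{3/2}\bigl[\tfrac85(1-3\nu)S+\bigl(\tfrac85-\tfrac{36}{5}\nu\bigr)\dS\bigr].
\end{align}
\end{subequations}
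Inserting Eq.~\eqref{kepler}, and adding the two harmonics of $J_{ijkl}$, we find
\begin{subequations}\label{H}
\begin{align}
H_{21}={}&\delta\bigl[1+\bigl(-\tfrac{17}{28}+\tfrac57\nu\bigr)x+\bigl(-\tfrac{43}{126}-\tfrac{509}{126}\nu+\tfrac{79}{168}\nu^2\bigr)x^2\bigr]\nonumber\\
&+\tfrac32x^{1/2}\Sigma+x^{3/2}\bigl[-\tfrac{43}{7}\delta\,S+\bigl(-\tfrac{79}{14}+\tfrac{139}{14}\nu\bigr)\Sigma\bigr]\nonumber\\
&+x^{5/2}\bigl[\bigl(-\tfrac{331}{252}+\tfrac{386}{63}\nu\bigr)\delta\,S+\bigl(\tfrac{293}{252}-\tfrac{2615}{504}\nu-\tfrac{1723}{126}\nu^2\bigr)\Sigma\bigr],\\
H_{33}={}&\delta\bigl[1+(-4+2\nu)x\bigr]-x^{3/2}\bigl[\tfrac72\delta\,S+\tfrac32(1-3\nu)\Sigma\bigr]\nonumber\\
&+x^{5/2}\bigl[\bigl(\tfrac{139}{30}-\tfrac{83}{30}\nu\bigr)\delta\,S+\bigl(\tfrac{43}{10}-12\nu-\tfrac52\nu^2\bigr)\Sigma\bigr],\\
H_{31}={}&\delta\bigl[1-\bigl(\tfrac83+\tfrac23\nu\bigr)x\bigr]+x^{3/2}\bigl[\tfrac12\delta\,S+\tfrac52(1-3\nu)\Sigma\bigr]\nonumber\\
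&+x^{5/2}\bigl[\bigl(-\tfrac{79}{18}+\tfrac{443}{18}\nu\bigr)\delta\,S+\bigl(-\tfrac{149}{18}+\tfrac{350}{9}\nu-\tfrac{841}{18}\nu^2\bigr)\Sigma\bigr],\\
H_{44}={}&1-3\nu-x^{3/2}\bigl[\tfrac{76}{15}(1-3\nu)S+\tfrac{12}{5}(1-2\nu)\dS\bigr],\\
H_{43}={}&H_{41}=\delta\,(1-2\nu)+\tfrac52x^{1/2}\bigl[\delta\,S+(1-3\nu)\Sigma\bigr].
\end{align}
\end{subequations}

\subsection{Energy flux and orbital phase}
\label{IIIC}

Squaring the amplitudes \eqref{H} gives the spin parts of the partial fluxes,
\begin{subequations}\label{etalm}
\begin{align}
\eta^S_{21}={}&\tfrac1{12}x^{3/2}\dS+x^{5/2}\bigl[-\tfrac{43}{126}\delta^2S+\bigl(-\tfrac{367}{1008}+\tfrac{11}{18}\nu\bigr)\dS\bigr]\nonumber\\
&+x^{7/2}\bigl[\bigl(\tfrac{2131}{15876}+\tfrac{767}{7938}\nu\bigr)\delta^2S+\bigl(\tfrac{14383}{63504}-\tfrac{37585}{31752}\nu-\tfrac{41471}{127008}\nu^2\bigr)\dS\bigr],\\
\eta^S_{33}={}&-\tfrac{1215}{896}x^{5/2}\bigl[7\delta^2S+3(1-3\nu)\dS\bigr]\nonumber\\
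&+\tfrac{81}{896}x^{7/2}\bigl[(559-293\nu)\delta^2S+(309-990\nu+195\nu^2)\dS\bigr],\\
\eta^S_{31}={}&\tfrac{1}{8064}x^{5/2}\bigl[\delta^2S+5(1-3\nu)\dS\bigr]\nonumber\\
&+\tfrac{1}{72576}x^{7/2}\bigl[(-103+437\nu)\delta^2S+(-269+1030\nu-751\nu^2)\dS\bigr],\\
\eta^S_{44}={}&-x^{7/2}(1-3\nu)\bigl[\tfrac{38912}{1701}(1-3\nu)S+\tfrac{2048}{189}(1-2\nu)\dS\bigr],\\
\eta^S_{43}={}&45927\,\eta^S_{41}=\tfrac{729}{896}x^{7/2}(1-2\nu)\bigl[\delta^2S+(1-3\nu)\dS\bigr].
\end{align}
\end{subequations}
The combination $\Delta$ of Eq.~\eqref{Kdef} is then
\begin{align}
\Delta={}&\tfrac{85}{64}\delta^2x-\tfrac1{12}x^{3/2}\dS+x^{5/2}\bigl[-\tfrac{1757}{192}\delta^2S+\bigl(-\tfrac{4979}{1344}+\tfrac{46751}{4032}\nu\bigr)\dS\bigr]\nonumber\\
&+x^{7/2}\bigl[\bigl(\tfrac{10621}{1944}+\tfrac{1503497}{36288}\nu-\tfrac{2711593}{9072}\nu^2\bigr)S+\bigl(\tfrac{5921}{864}+\tfrac{3065}{192}\nu-\tfrac{1296509}{12096}\nu^2\bigr)\dS\bigr].
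\end{align}
Adding $2\eta$ and writing $K=\sum_kK_kx^{k/2}$, we have $K_0=2$ and
\begin{align}\label{K}
K_2&=-\tfrac{8191}{1344}-\tfrac{535}{48}\nu,\qquad K_3=-8S-\tfrac{31}{12}\dS,\nonumber\\
K_5&=\bigl(-\tfrac{3485}{192}+\tfrac{13975}{144}\nu\bigr)S+\bigl(-\tfrac{7163}{1344}+\tfrac{133439}{4032}\nu\bigr)\dS,\nonumber\\
K_7&=\bigl(\tfrac{220103}{1512}+\tfrac{3873545}{36288}\nu-\tfrac{4599913}{9072}\nu^2\bigr)S+\bigl(\tfrac{384707}{6048}+\tfrac{182701}{4032}\nu-\tfrac{2305181}{12096}\nu^2\bigr)\dS.
\end{align}
By Eqs.~\eqref{energy} and \eqref{theta}, the coefficient of $x^5$ in $\theta/2$ is
\begin{equation}
K_7-\tfrac12\nu K_5+\bigl(\tfrac38\nu+\tfrac1{24}\nu^2\bigr)K_3-\nu\bigl(\tfrac73S+\dS\bigr)K_2-\nu\bigl[\bigl(11-\tfrac{61}{9}\nu\bigr)S+\bigl(3-\tfrac{10}{3}\nu\bigr)\dS\bigr].
\end{equation}

Evaluating this expression gives our main result, the coefficient of $x^5$ in the spin-orbit flux:
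\begin{align}\label{result}
\mathcal{F}_S=\frac{32}{5}\nu^2x^5\biggl\{&\eta^S-\pi x^3\Bigl[16S+\frac{31}{6}\dS\Bigr]\nonumber\\
&+\pi x^4\Bigl[\Bigl(-\frac{3485}{96}+\frac{13879}{72}\nu\Bigr)S+\Bigl(-\frac{7163}{672}+\frac{130583}{2016}\nu\Bigr)\dS\Bigr]\nonumber\\
&+x^{9/2}\Bigl[\Bigl(\frac{4544}{105}S+\frac{107}{10}\dS\Bigr)\ln x+C\Bigr]\nonumber\\
&+\pi x^5\Bigl[\Bigl(\frac{220103}{756}+\frac{8421757}{36288}\nu-\frac{9491453}{9072}\nu^2\Bigr)S\nonumber\\
&\qquad\quad+\Bigl(\frac{384707}{3024}+\frac{57719}{576}\nu-\frac{4663003}{12096}\nu^2\Bigr)\dS\Bigr]+o(x^5)\biggr\}.
\end{align}
Here $\eta^S$ stands for the three spin terms displayed in Eq.~\eqref{eta}. The 3PN and 4PN terms also follow from Eqs.~\eqref{K}, and they reproduce Refs.~\cite{BBF11,MBBB14}. The 4.5PN logarithm is derived in Appendix~\ref{appA}, under an assumption stated there. The quantity $C$, linear in the spins and independent of $x$, is the coefficient that we leave undetermined. To restore the units, multiply by $c^5/G$ and divide $S$ and $\Sigma$ by $Gm^2$.

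For the phase we assume, as usual, the energy balance $\ud E/\ud t=-\mathcal{F}$. The projections $S$ and $\Sigma$ are constant at linear order in the spins \cite{BMB13}. The energy in the balance equation can differ from the conservative one by radiation-reaction and tail terms, but by the counting of Sec.~\ref{IIB} it has no term of odd order $p\leq9$. The carrier phase $\phi=\int\omega\,\ud t$ obeys
\begin{equation}\label{dphi}
\frac{\ud\phi}{\ud x}=\frac{5}{64\nu}\,x^{-7/2}\,\frac{e}{f},\qquad e=-\frac2\nu\frac{\ud E}{\ud x},\qquad f=\frac{5\mathcal{F}}{32\nu^2x^5}.
\end{equation}
A spin-orbit term of $e/f$ with an integer power of $x$ contains an odd number of tail factors, and three such factors first occur at $x^6$. Through $x^5$ these terms are thus given by $-\pi\theta Y$, where $Y=e/\eta^2$. In particular they do not involve $C$. From Eqs.~\eqref{energy} and \eqref{eta},
\begin{align}\label{Y}
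Y={}&1+\bigl(\tfrac{995}{168}+\tfrac{17}{3}\nu\bigr)x+\bigl(\tfrac{30400075}{1016064}+\tfrac{16999}{672}\nu+\tfrac{2477}{144}\nu^2\bigr)x^2\nonumber\\
&+x^{3/2}\bigl[\tfrac{59}{3}S+\tfrac{15}{2}\dS\bigr]+x^{5/2}\bigl[\bigl(\tfrac{106429}{504}+\tfrac{473}{9}\nu\bigr)S+\bigl(\tfrac{7039}{96}+\tfrac{419}{24}\nu\bigr)\dS\bigr]\nonumber\\
&+x^{7/2}\bigl[\bigl(\tfrac{4712944321}{3048192}-\tfrac{47977}{672}\nu+\tfrac{1349}{16}\nu^2\bigr)S+\bigl(\tfrac{126908825}{254016}-\tfrac{465485}{4032}\nu+\tfrac{881}{36}\nu^2\bigr)\dS\bigr].
\end{align}
The spin part of $\pi\theta$ consists of the three terms of Eq.~\eqref{result} with an explicit factor $\pi$. The non-spin part of $\theta$ is \cite{Bliving}
\begin{equation}
4x^{3/2}-\bigl(\tfrac{8191}{672}+\tfrac{583}{24}\nu\bigr)x^{5/2}+\bigl(-\tfrac{16285}{504}+\tfrac{214745}{1728}\nu+\tfrac{193385}{3024}\nu^2\bigr)x^{7/2}.
\end{equation}
Multiplying the two series and integrating Eq.~\eqref{dphi}, we obtain the 5PN spin-orbit term of the phase,
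\begin{align}\label{phase}
\phi_S^\text{5PN}=-\frac{\pi x^{5/2}}{32\nu}\biggl[&\Bigl(\frac{3920907407}{1524096}-\frac{12920645}{4536}\nu+\frac{404353}{4536}\nu^2\Bigr)S\nonumber\\
&+\Bigl(\frac{9411273133}{12192768}-\frac{416903825}{338688}\nu+\frac{92933}{2016}\nu^2\Bigr)\dS\biggr].
\end{align}

The 4.5PN logarithm of the phase follows in the same way. The energy has no spin-orbit logarithm at that order \cite{A20}. We therefore multiply $-Y$ by the logarithmic terms of $f$, namely the non-spin term $-\frac{856}{105}x^3\ln x$ and the one in Eq.~\eqref{result}. Integration gives
\begin{equation}
\phi_S^\text{4.5PN, log}=\frac{x^2\ln x}{32\nu}\Bigl[\frac{9218}{63}S+\frac{3531}{56}\dS\Bigr].
\end{equation}

\begin{table}[b]
\caption{Spin-orbit contributions to the number of cycles $(\phi_\mathrm{max}-\phi_\mathrm{min})/\pi$ between the wave frequency $10\,\mathrm{Hz}$ and $x=1/6$, with $\chi_a=\bm{\ell}\cdot\mathbf{S}_a/(Gm_a^2)$. The first two rows are from Refs.~\cite{BMB13,MBBB14}. The last row is Eq.~\eqref{phase} evaluated at the two end points.\label{table}}
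\begin{center}
\begin{tabular}{|r|c|c|c|}
\hline
&$1.4M_\odot+1.4M_\odot$&$10M_\odot+1.4M_\odot$&$10M_\odot+10M_\odot$\\
\hline\hline
3.5PN&$1.9(\chi_1+\chi_2)$&$11.1\chi_1+0.8\chi_2$&$1.7(\chi_1+\chi_2)$\\
4PN&$-1.5(\chi_1+\chi_2)$&$-8.0\chi_1-0.7\chi_2$&$-1.5(\chi_1+\chi_2)$\\
5PN&$-0.7(\chi_1+\chi_2)$&$-4.3\chi_1-0.3\chi_2$&$-0.7(\chi_1+\chi_2)$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{table} shows that the 5PN term is about half as large as the 4PN one and can reach several cycles. These figures are only a guide, since they accumulate mostly at the end of the inspiral, where the expansion is least reliable. For precessing binaries the precessional phase must be added to $\phi$ \cite{BBF11}, and for black holes so must the effect of horizon absorption.

\appendix

\section{The spin-orbit logarithms}
\label{appA}

The 4.5PN spin-orbit term has $p=8$ in the counting of Sec.~\ref{IIB}. At leading order, the radiation reaction and the near-zone tail are equivalent to a tidal potential generated by the mass quadrupole \cite{BD88}. Their spin dependence costs a further factor $1/c^2$, so they give no hereditary spin term with $p=8$.

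By Eq.~\eqref{p0} the hereditary terms then have $n=2$. Either $p_0=6$ and the spin is in $M_{ij}$, or $p_0=8$ and the spin is in a current moment. This leaves three types of terms in the flux:
\begin{equation}
M^2\times M_{ij}\times M_{ij},\qquad M^2\times S_{ij}\times S_{ij},\qquad M\times S_i\times M_{ij}\times M_{ij}.
\end{equation}
Besides the tail \eqref{tail}, for which $\kappa_2=11/12$, they involve the following terms of $U_{ij}$ \cite{TB23,BFHLT23}:
\begin{align}\label{cubic}
&\frac13\varepsilon_{ab\langle i}M^{(4)}_{j\rangle a}S_b+2M^2\int_0^\infty\ud\tau\,M_{ij}^{(5)}(t-\tau)\Bigl[\ln^2\frac{\tau}{2b_0}+\frac{11}{6}\ln\frac{\tau}{2b_0}-\frac{107}{105}\ln\frac{\tau}{2r_0}+\frac{124627}{44100}\Bigr]\nonumber\\
&-\frac23MS_a\,\varepsilon_{ab\langle i}\int_0^\infty\ud\tau\,M^{(6)}_{j\rangle b}(t-\tau)\Bigl[\ln\frac{\tau}{2b_0}+2\ln\frac{\tau}{2r_0}+\frac{1223}{1890}\Bigr].
\end{align}
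The length $r_0$ is the arbitrary scale of the finite-part regularization.

Write $S_i=J\ell^i$. On the harmonic $e^{-\ui\Omega t}$ we have $S_a\varepsilon_{ab\langle i}M_{j\rangle b}=-\frac{\ui}{2}\mu JM_{ij}$. The integral \eqref{integral} with a squared logarithm equals $\Lambda_b^2+\pi^2/6$. Let $\Lambda_r$ be $\Lambda_b$ with $b_0$ replaced by $r_0$. The ratio of $U_{ij}$ to $M_{ij}^{(2)}$ is then
\begin{align}
T={}&1+2\ui M\Omega\bigl(\Lambda_b-\tfrac{11}{12}\bigr)-\tfrac{\ui}{6}\mu J\Omega^2+\tfrac13\mu MJ\Omega^3\bigl(\Lambda_b+2\Lambda_r-\tfrac{1223}{1890}\bigr)\nonumber\\
&-2M^2\Omega^2\bigl(\Lambda_b^2+\tfrac{\pi^2}{6}-\tfrac{11}{6}\Lambda_b+\tfrac{107}{105}\Lambda_r+\tfrac{124627}{44100}\bigr).
\end{align}
To second order in $M$ and $J$, the scale $b_0$ cancels from $|T|^2$. The remaining logarithm is $2\beta\ln(\Omega r_0)$, with
\begin{equation}\label{beta}
\beta=-\frac{214}{105}M^2\Omega^2+\frac23\mu MJ\Omega^3.
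\end{equation}
This is the known anomalous dimension of the quadrupole \cite{GR10,ILPZ25,OM26}. For $V_{ij}$, the numbers $11/12$ and $11/6$ become $7/6$ and $7/3$, while $107/105$ is unchanged \cite{BFHLT23}. The $M^2$ term of $\beta$ is therefore the same.

The flux cannot depend on $r_0$. The canonical moments must cancel it, and their near-zone integrals contain it in the ratio $r/r_0$. We assume that the scale used to regularize the point particles drops out of the flux expressed in terms of $\omega$. This has been verified without spins through 4PN order \cite{BFHLT23}, and it must hold if the pole-dipole model describes the bodies at this order. It plays no role in the 5PN results. The logarithm then becomes $2\beta\ln(\Omega r)=\beta\ln x+\text{const}$.

At leading order the spin part of $J$ is $S$. Thus $\beta=-\frac{856}{105}x^3+\frac{32}{3}Sx^{9/2}$ for the harmonic $(2,2)$, and $\beta=-\frac{214}{105}x^3$ for $(2,1)$. Also $\eta_{22}=1-x^{3/2}(4S+\frac43\dS)$, by Eqs.~\eqref{eta} and \eqref{etalm}. The coefficient of $x^{9/2}\ln x$ is
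\begin{equation}
\frac{856}{105}\Bigl(4S+\frac43\dS\Bigr)+\frac{32}{3}S-\frac{214}{105}\,\frac{\dS}{12}=\frac{4544}{105}S+\frac{107}{10}\dS,
\end{equation}
as stated in Eq.~\eqref{result}.

The renormalization group exponentiates $\beta\ln x$ into $x^\beta$ \cite{GR10,ILPZ25}. If this running accounts for the leading logarithms at every order, which we do not prove here, then all spin-orbit terms $x^{3k+3/2}\ln^kx$ and $x^{3k+3}\ln^kx$ of $f$ are generated by
\begin{align}\label{LL}
x^{3/2}\Bigl\{&\bigl(1+4\pi x^{3/2}\bigr)\bigl[-4S-\tfrac43\dS+\tfrac{32}{3}S\,x^3\ln x\bigr]\exp\bigl(-\tfrac{856}{105}x^3\ln x\bigr)\nonumber\\
&+\tfrac1{12}\bigl(1+2\pi x^{3/2}\bigr)\dS\,\exp\bigl(-\tfrac{214}{105}x^3\ln x\bigr)\Bigr\}.
\end{align}

\section{The mode sum and the test-mass limit}
\label{appB}

The harmonics with $\mu=2$ were not needed separately, but they provide a check for arbitrary masses. We apply the procedure of Sec.~\ref{IIIB} to $I_{ij}$, $J_{ijk}$ and $I_{ijkl}$, using the relation between $\gamma$ and $x$ through 3.5PN order \cite{BMFB13}. This gives
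\begin{subequations}
\begin{align}
H_{22}={}&1+\bigl(-\tfrac{107}{42}+\tfrac{55}{42}\nu\bigr)x+\bigl(-\tfrac{2173}{1512}-\tfrac{1069}{216}\nu+\tfrac{2047}{1512}\nu^2\bigr)x^2\nonumber\\
&-x^{3/2}\bigl[2S+\tfrac23\dS\bigr]+x^{5/2}\bigl[-\bigl(\tfrac{163}{63}+\tfrac{92}{63}\nu\bigr)S+\bigl(-\tfrac1{21}+\tfrac{20}{63}\nu\bigr)\dS\bigr]\nonumber\\
&+x^{7/2}\bigl[\bigl(\tfrac{1061}{84}+\tfrac{4043}{84}\nu+\tfrac{499}{84}\nu^2\bigr)S+\bigl(\tfrac{3931}{756}+\tfrac{7813}{378}\nu+\tfrac{1025}{252}\nu^2\bigr)\dS\bigr],\\
H_{32}={}&1-3\nu+\bigl(-\tfrac{193}{90}+\tfrac{145}{18}\nu-\tfrac{73}{18}\nu^2\bigr)x+2x^{1/2}\bigl[S+\dS\bigr]\nonumber\\
&+x^{3/2}\bigl[\bigl(-13+\tfrac{73}{3}\nu\bigr)S+\bigl(-\tfrac{31}{3}+10\nu\bigr)\dS\bigr],\\
H_{42}={}&1-3\nu+x^{3/2}\bigl[-\tfrac4{15}(1-3\nu)S+\tfrac{12}{5}(1-2\nu)\dS\bigr].
\end{align}
\end{subequations}
Adding their partial fluxes to Eqs.~\eqref{etalm} reproduces exactly the six rational coefficients of $x^{7/2}$ in Eq.~\eqref{eta}. This tests the partial fluxes entering $K_7$, including their dependence on $\nu$.

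The second check is the limit of a test mass around a Kerr black hole of dimensionless spin $\chi$. Then $\nu\to0$, $S=\chi$ and $\dS=-\chi$, and the two new terms of Eq.~\eqref{result} become
\begin{equation}
\Bigl(\frac{220103}{756}-\frac{384707}{3024}\Bigr)\pi\chi\,x^5=\frac{23605}{144}\pi\chi\,x^5,\qquad\frac{6841}{210}\chi\,x^{9/2}\ln x.
\end{equation}
Both agree with Eq.~(20) of Fujita \cite{F15}, which is derived from the Teukolsky equation and written in the variable $x^{1/2}$. In the same limit Eq.~\eqref{LL} gives $\frac{40939}{315}\pi\chi\,x^6\ln x$ and $-\frac{3875219}{22050}\chi\,x^{15/2}\ln^2x$, again in agreement with that equation.

\end{document}
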